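\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ww}{{}^{\omega}\omega}
\newcommand{\up}[1]{#1\text{-prod}\,\omega}
\newcommand{\cfu}[1]{\operatorname{cf}(\up{#1})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On Splitting and the Cofinality of Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blass and Mildenberger that two
ultrafilters on $\omega$ are nearly coherent if their ultrapowers have
cofinalities below the splitting number $\s$. The one construction in the
proof also shows that every such cofinality is at least the groupwise density
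number $\g$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``ultrafilter'' means a non-principal ultrafilter on $\omega$.
Blass and Mildenberger \cite[Theorem~9]{BM} proved that ultrafilters $\cu$ and
$\cv$ are nearly coherent whenever $\cfu\cu$ and $\cfu\cv$ are both less than
$\s$. Consequently the cofinalities of these ultrapowers take at most one
value below $\s$. They also proved that no value below $\g$ is taken
\cite[Theorem~3]{BM}. We shall give a simpler proof of the theorem about $\s$
and obtain the one about $\g$ on the way.

The proof in \cite{BM} partitions $\omega$ so that, for a given function $f$,
each interval $[n,f(n)]$ lies within two consecutive pieces. Most of the work
then goes into keeping the two ultrafilters off neighboring pieces. We shall
choose the partition so that $[n,f(n)]$ lies within a \emph{single} piece for
almost all $n$ in the sense of both ultrafilters. One of three candidate
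partitions must do this, because each ultrafilter rules out at most one.
Neighbors then play no role, and any union of pieces that distinguishes the
two ultrafilters is already the required splitting set.

Section~2 contains definitions and an account of earlier work. In Section~3 we
choose the partition and deduce the bound involving $\g$. In Section~4 we
prove the theorem about $\s$ and its dual. The whole proof of the theorem
about $\s$ consists of Propositions~\ref{sparse} and~\ref{split} and the
counting argument under Theorem~\ref{main}. None of our proofs depends on a
quoted result.

\section{Preliminaries}

For $f,g\in\ww$, the notation $f\leq_\cu g$ means
$\{n\mid f(n)\leq g(n)\}\in\cu$, and similarly for $<_\cu$. The relation
$\leq_\cu$ induces the linear order of the ultrapower $\up\cu$. This order has
no last element, so its cofinality $\cfu\cu$ is infinite.

For an infinite $Y\subseteq\omega$, put
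\[
\nu_Y(n)=\min\{y\in Y\mid y\geq n\}.
\]
The function $\nu_Y$ is monotone and finite-to-one, and it is constant on each
interval $[n,\nu_Y(n)]$. The partitions mentioned in the introduction will be
the partitions into fibers of such functions.

A set $E$ \emph{splits} $X$ if $X\cap E$ and $X-E$ are infinite. A
\emph{splitting family} contains, for each infinite $X\subseteq\omega$, a set
that splits $X$, and $\s$ is the least size of such a family. Dually, $\rr$ is
the least size of a family of infinite subsets of $\omega$ that are not all
split by one set. A family of infinite subsets of $\omega$ is \emph{groupwise
dense} if it contains all infinite subsets and finite modifications of its
members and contains, for every partition of $\omega$ into finite intervals, a
union of infinitely many pieces. The least number of groupwise dense families
having no common member is $\g$.

For finite-to-one $p\in\ww$, let $p(\cu)$ be the ultrafilter
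$\{S\subseteq\omega\mid p^{-1}(S)\in\cu\}$. We call $\cu$ and $\cv$
\emph{nearly coherent} if $p(\cu)=q(\cv)$ for some finite-to-one $p$ and $q$.
The following fact of Blass is needed only for Corollary~\ref{one}. We include
its usual proof.

\begin{proposition}[\cite{B}]\label{same}
If $\cu$ and $\cv$ are nearly coherent, then $\cfu\cu=\cfu\cv$.
\end{proposition}

\begin{proof}
It is enough to show that $\cfu{p(\cu)}=\cfu\cu$ for finite-to-one $p$. The
map $g\mapsto g\circ p$ induces an order embedding of $\up{p(\cu)}$ into
$\up\cu$. Its range is cofinal, since any $f$ is pointwise at most $g\circ p$
for $g(k)=\max\{f(n)\mid p(n)=k\}$, where $\max\varnothing=0$.
\end{proof}

Several of our ingredients have earlier sources. The functions $\nu_Y$, and
the plan of attaching a splitting set to each pair drawn from two cofinal
families, come from \cite{BM}. Proposition~\ref{sparse} adapts the even--odd
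argument used there for $\g$, with three classes in place of two. It is a form
of the familiar fact that an intersection of two ultrafilters is non-meager.
Horvath and \"Ozalp \cite[Lemma~3.4(ii)]{HO}, in a study of $Q$-points, use
non-meagerness in a similar way, to pass from adjacent intervals to a single
interval. The family of functions $\nu_Y$ in the proof of Theorem~\ref{main}
is akin to the test families of Banakh and Blass \cite{BB}.

What we add is the observation that this choice of partition removes the
separation of neighboring intervals from the splitting argument. That
separation also appears in later work on near coherence, for example
\cite[Section~4]{T}, and we know of no earlier proof of Theorem~\ref{main}
without it. Our detailed comparison, at the end of Section~4, is with
\cite{BM} only. For related results, see the expanded journal version
\cite{BM2} and \cite{A,BZ,M}.

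\section{Sparse Sets and Groupwise Density}

In this section we show that the functions $\nu_Y$ are cofinal in two
ultrapowers simultaneously. The second sentence of the proposition is used
only for $\g$.

\begin{proposition}\label{sparse}
For any ultrafilters $\cu,\cv$ and any $f\in\ww$, there is an infinite
$Y\subseteq\omega$ with $f<_\cu\nu_Y$ and $f<_\cv\nu_Y$. It can be taken to be
a union of pieces of any prescribed partition of $\omega$ into finite
intervals.
\end{proposition}

\begin{proof}
Choose pieces $I_0,I_1,\dots$ (singletons, if no partition is prescribed) from
left to right, so that $f(n)<\min I_{k+1}$ whenever $n\leq\max I_k$. Then each
interval $[n,f(n)]$, understood to be empty if $f(n)<n$, meets at most one
$I_k$. For $i=0,1,2$, let $Y_i=\bigcup_k I_{3k+i}$. The three sets
\[
\{n\mid\nu_{Y_i}(n)\leq f(n)\}=\{n\mid [n,f(n)]\text{ meets }Y_i\}
\]
are pairwise disjoint, so one of them belongs to neither $\cu$ nor $\cv$. Let
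$Y$ be the corresponding $Y_i$.
\end{proof}

The bound involving $\g$ follows, with the same groupwise dense families as in
\cite{BM}.

\begin{theorem}[\cite{BM}]\label{gbound}
Every ultrafilter $\cu$ satisfies $\g\leq\cfu\cu$.
\end{theorem}

\begin{proof}
For $f\in\ww$, let $\mathcal G_f$ consist of the infinite sets $Y$ with
$f<_\cu\nu_Y$. Shrinking $Y$ can only increase $\nu_Y$, and a finite change in
$Y$ affects only finitely many values of $\nu_Y$. Together with
Proposition~\ref{sparse} for $\cv=\cu$, this shows that $\mathcal G_f$ is
groupwise dense. If $\mathcal C$ is cofinal for $\leq_\cu$, then no $\nu_Y$ is
strictly above all of $\mathcal C$, so
$\bigcap_{f\in\mathcal C}\mathcal G_f=\varnothing$.
\end{proof}

\section{Splitting Families}

We first show that one set splits every $X$ that is at least as dense as $Y$
in the sense of both ultrafilters.

\begin{proposition}\label{split}
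If $Y\subseteq\omega$ is infinite and $\nu_Y(\cu)\neq\nu_Y(\cv)$, then there
is a set $E_Y$ that splits every infinite $X\subseteq\omega$ satisfying
$\nu_X\leq_\cu\nu_Y$ and $\nu_X\leq_\cv\nu_Y$.
\end{proposition}

\begin{proof}
Take any $S\in\nu_Y(\cu)-\nu_Y(\cv)$ and let $E_Y=\nu_Y^{-1}(S)$. Thus
$E_Y\in\cu$ and $\omega-E_Y\in\cv$. For $X$ as in the statement, the set
\[
M=\{n\mid\nu_X(n)\leq\nu_Y(n)\}
\]
is in both ultrafilters, so $M\cap E_Y$ and $M-E_Y$ are infinite. If $n\in M$,
then $n$ and $\nu_X(n)$ both lie in $[n,\nu_Y(n)]$, where $\nu_Y$ is constant,
and therefore
\[
n\in E_Y\iff\nu_X(n)\in E_Y.
\]
So the finite-to-one function $\nu_X$ maps $M\cap E_Y$ into $X\cap E_Y$ and
maps $M-E_Y$ into $X-E_Y$. Hence $E_Y$ splits $X$.
\end{proof}

\begin{theorem}[\cite{BM}]\label{main}
If $\cfu\cu<\s$ and $\cfu\cv<\s$, then $\cu$ and $\cv$ are nearly coherent. In
fact, $\nu_Y(\cu)=\nu_Y(\cv)$ for some infinite $Y$.
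\end{theorem}

\begin{proof}
Otherwise, Proposition~\ref{split} provides $E_Y$ for every infinite $Y$. Let
$\mathcal C$ and $\mathcal D$ be families of size less than $\s$, cofinal for
$\leq_\cu$ and $\leq_\cv$ respectively. For each
$(g,h)\in\mathcal C\times\mathcal D$, let $Y(g,h)$ be given by
Proposition~\ref{sparse} for the pointwise maximum of $g$ and $h$. Any
infinite $X$ satisfies $\nu_X\leq_\cu g$ and $\nu_X\leq_\cv h$ for some such
pair, and then $E_{Y(g,h)}$ splits $X$. So these sets form a splitting family
of size at most $|\mathcal C|\cdot|\mathcal D|<\s$, a contradiction.
\end{proof}

\begin{corollary}[\cite{BM}]\label{one}
As $\cu$ ranges over all ultrafilters, $\cfu\cu$ takes at most one value below
$\s$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} and then Proposition~\ref{same}.
\end{proof}

The same two propositions give the dual restriction, which belongs to the
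journal version of Blass and Mildenberger's paper.

\begin{theorem}[\cite{BM2}]
If $\cfu\cu>\rr$ and $\cfu\cv>\rr$, then $\cu$ and $\cv$ are nearly coherent.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be a family of $\rr$ infinite sets that are not all split by
one set. The functions $\nu_X$ for $X\in\mathcal R$ are bounded in each of the
two ultrapowers. Apply Proposition~\ref{sparse} to the pointwise maximum of
two such bounds, obtaining $Y$. Then $\nu_Y(\cu)=\nu_Y(\cv)$, since otherwise
the set $E_Y$ of Proposition~\ref{split} would split every member of
$\mathcal R$.
\end{proof}

\begin{remark}
In \cite{BM}, the partition depends only on the function $f$ that bounds
$\nu_X$. With $p$ the map that numbers its pieces, the argument uses the three
inequalities
\[
p(\cu)\neq p(\cv),\qquad (p+1)(\cu)\neq p(\cv),\qquad p(\cu)\neq(p+1)(\cv).
\]
It intersects the three resulting pairs of sets, enlarges the two
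intersections by neighboring pieces, and checks that the enlargements are
disjoint. For those partitions, the shifts cannot just be omitted. If
$f(n)=n+1$, the pieces may be singletons. The set $X$ of even numbers may then
distinguish $\cu$ from $\cv$, yet it does not split itself, although
$\nu_X\leq f$ everywhere.

When the partition is allowed to depend on the ultrafilters, an arbitrary
witness to the first inequality suffices, and the shifts, intersections, and
enlargements all disappear. The only cost is the choice among $Y_0,Y_1,Y_2$.
As that choice also yields Theorem~\ref{gbound}, one construction serves for
both $\g$ and $\s$.
\end{remark}

\end{document}
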